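\documentclass[a4paper,USenglish]{lipics-v2021}

\hideLIPIcs
\nolinenumbers
\usepackage{booktabs}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\FCP}{\mathsf{FCP}}
\newcommand{\plug}[1]{\langle #1 \rangle}
\newcommand{\from}{\leftarrow}

\title{Higher-Order Critical Pairs without Pattern Restrictions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Equational logic and rewriting}
\keywords{higher-order rewriting, critical pairs, confluence, decidability}

\begin{document}

\maketitle

\begin{abstract}
Critical pairs characterize local confluence of higher-order rewrite systems
whose left-hand sides are Miller patterns. Niederhauser and Middeldorp recently
proposed an extension to deterministic higher-order patterns. We show that this
extension fails as stated, repair it, and prove a critical pair theorem for all
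higher-order rewrite systems. We then show that confluence of finite terminating
left-linear second-order systems is decidable, whatever the shape of their
left-hand sides. The decidable class also contains, at every order, all pattern
systems and all left-linear deterministic pattern systems. The problem becomes
undecidable if either third-order variables or repeated variables are admitted
without restriction.
\end{abstract}

\section{Introduction}

Higher-order rewriting describes computations on expressions with bound
variables. Since matching is done modulo $\beta\eta$, a single rule can test how
a bound variable is used throughout its scope. For instance,
\begin{equation}
\label{eq:new}
\m{new}(y.F(\m{read}(y,X))) \to F(X)
\end{equation}
removes a reference $y$ that is only ever read, and always with the same default
value $X$. Such a rule inspects a term at unboundedly many places of unbounded
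depth. This makes it hard to tell whether a system is \emph{confluent}, that is,
whether any two computations from the same term can be continued to a common
term.

\subsection{Critical Pairs}

For terminating systems, confluence follows from its one-step version, local
confluence~\cite{N42}. In first-order rewriting, local confluence amounts to
joinability of the critical pairs~\cite{KB70,H80}, so confluence of finite
terminating systems is decidable. Nipkow~\cite{N91,MN98} proved the same for
pattern rewrite systems (PRSs). These are the higher-order rewrite systems
(HRSs) in whose left-hand sides free variables are applied to distinct bound
variables only~\cite{M91}.

Niederhauser and Middeldorp~\cite{NM26} consider the larger class of DPRSs,
whose left-hand sides are the deterministic higher-order patterns (DHPs)
of~\cite{YHT04}. Their main theorem states that a DPRS is locally confluent if
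and only if its critical pairs are joinable. From it they derive that confluence
of finite terminating left-linear DPRSs is decidable. They do not decide the
case of repeated variables. Nested free variables as in~\eqref{eq:new}, and
left-hand sides that match a term in several ways, are outside their framework.

\subsection{Contributions}

We prove the following results.
\begin{itemize}
\item
The main theorem of~\cite{NM26} is false as stated, even for finite left-linear
second-order DPRSs (Theorem~\ref{thm:counter}).
\item
We define critical pairs for \emph{all} HRSs and show that their joinability
characterizes local confluence (Theorem~\ref{thm:lc}). For DPRSs, one additional
bound variable per critical pair repairs the characterization
(Theorem~\ref{thm:names}).
\item
Our main result is a computable finite set of pairs that decides confluence of
finite terminating \emph{balanced} HRSs (Theorem~\ref{thm:main}). This class
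contains all left-linear second-order HRSs, all PRSs and all left-linear DPRSs.
\item
Confluence is undecidable for terminating second-order DPRSs and for terminating
left-linear third-order HRSs (Theorem~\ref{thm:undec}). Without termination,
left-linear second-order HRSs have no computable finite set of pairs that
characterizes local confluence (Theorem~\ref{thm:nofinite}).
\end{itemize}
In terms of order and linearity, this settles the confluence problem for finite
terminating HRSs:
\begin{center}
\begin{tabular}{lcc}
 & second order & third order and above \\ \midrule
left-linear & decidable & undecidable \\
arbitrary & undecidable & undecidable
\end{tabular}
\end{center}

\subsection{Related Work}

Overlaps at variable positions were considered for second-order systems by
Hamana~\cite{H19}, whose criterion is refuted in~\cite{NM26}. We take several
ideas from~\cite{NM26}: splitting a variable into a fresh context and a fresh
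redex, lifting over the binders of that context, and discarding redexes that lie
inside a substitution. The condition that arguments of a variable should not be
constructible from one another appears there informally.
Nipkow~\cite{N95} announced a critical pair condition for arbitrary left-hand
sides; we know it only from the published abstract. Unifying with a term wrapped
in a fresh function variable, as in Definition~\ref{def:wild}, is familiar from
bi-rewriting~\cite{LA96} and from higher-order superposition~\cite{BBTVW21}.

Decidability and finiteness results for unification under linearity assumptions
are due to Dowek~\cite{D23}, Prehofer~\cite{P94}, Vukmirovi\'c et
al.~\cite{VBN21} and, for DHPs, Niederhauser and Middeldorp~\cite{NM26}. Our
decision procedure does not compute complete sets of unifiers. It covers only
the unifiers that are reduced in a suitable sense, and reaches the others
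through a chain of further peaks.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tame} introduces
tame and balanced systems. Section~\ref{sec:cps} contains the counterexample and
the definition of critical pairs. The positive results follow in
Section~\ref{sec:conf} and the negative ones in Section~\ref{sec:undec}. The
longer proofs are given in full in the appendices.

\section{Preliminaries}
\label{sec:prelim}

We use the framework of~\cite{MN98} in the notation of~\cite{NM26}. Finite
sequences are written $\vec{x}$.

\subsection{Terms}

A \emph{type} has the form $(\tau_1,\dots,\tau_n) \to a$ with $n \geq 0$ and $a$
a sort. Sorts have \emph{order} 1, and any other type has order one more than
the largest order of its argument types. A \emph{head} is a function symbol or a
variable. There are infinitely many variables of each type. \emph{Terms} are
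simply-typed $\lambda$-terms in $\beta\eta$-long form, written
$\vec{x}.h(\vec{t})$ and taken up to renaming of bound variables. Such a term is
\emph{basic} if $\vec{x}$ is empty. A variable in argument position stands for
its $\eta$-expansion. A term is \emph{linear} if no free variable occurs twice.

A \emph{position} is a sequence of argument indices. We write $s|_p = \vec{x}.u$
if $u$ is the basic term at position $p$ of $s$ and $\vec{x}$ lists all
variables bound above it. Replacing $u$ by $v$, with capture of $\vec{x}$, gives
$s[v]_p$.

\subsection{Substitutions}

Applying a substitution avoids capture and includes normalization. If
$\theta(F) = \vec{z}.b$ with $b$ basic, then $\vec{z}$ are the \emph{parameters}
and $b$ is the \emph{body} of $\theta(F)$. A set $U$ of unifiers of an equation
is \emph{complete} if every unifier agrees on the variables of the equation with
$\sigma\mu$ for some $\sigma \in U$ and some $\mu$. We require that the members
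of $U$ instantiate exactly the variables of the equation and introduce only
fresh variables. Agreement can then be extended to any other variables under
consideration. Complete sets always exist, since we ask for neither finiteness
nor minimality.

\subsection{Rewriting}

A \emph{rule} $\ell \to r$ consists of basic terms of the same sort, where
$\ell$ is headed by a function symbol and contains all free variables of $r$. An
HRS $\xR$ is a set of rules. It is \emph{left-linear} if its left-hand sides are
linear, and of \emph{order} $n$ if their free variables have order at most $n$.
We have $s \to s[r\theta]_p$ whenever $s|_p = \vec{x}.\ell\theta$ for a rule
$\ell \to r$. Terms with a common reduct are \emph{joinable}, written
$t \downarrow u$. An HRS is \emph{locally confluent} if $t \downarrow u$ for
every \emph{local peak} $t \from s \to u$.

\begin{theorem}[{\cite[Theorem 3.9]{MN98}}]
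\label{thm:subst}
In every HRS, if $s \to^* t$ and $\theta(X) \to^* \theta'(X)$ for all $X$, then
$s\theta \to^* t\theta'$.
\end{theorem}

In particular, joinability is closed under substitutions as well as contexts.

\subsection{Lifters}

A \emph{$\vec{v}$-lifter} of a term maps each of its free variables $X$ to
$\vec{y}.X'(\vec{v},\vec{y})$, where $X'$ is fresh. It allows an instance of the
term to depend on the bound variables $\vec{v}$.

\section{Tame and Balanced Rewrite Systems}
\label{sec:tame}

\subsection{Definition}

It is convenient to have partial applications at hand. A \emph{spine} is an
expression $h\,t_1 \cdots t_k$, where $k$ is at most the arity of the head $h$
and the $t_i$ are terms. Basic terms are the spines whose type is a sort. A
spine in argument position stands for its $\eta$-expansion. Every spine is a
head or an application $u\,(\vec{y}.v)$, where $u$ is a spine and $v$ is basic.
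Its \emph{subspines} are the spine itself and, in the second case, the subspines
of $u$ and $v$. Its \emph{size} is the number of occurrences of heads.

\begin{definition}
A term is \emph{tame} if no free variable occurs in its own arguments, and every
argument of a free variable is either basic or a spine headed by a function
symbol or bound variable. These arguments, viewed as spines, are the
\emph{anchors}. A tame term is \emph{flat} if its anchors contain none of its
free variables.
\end{definition}

Flat terms correspond to the extended patterns of~\cite{NM26b}. We read a tame
term as a tree whose \emph{nodes} are spines. A \emph{flexible} node
$F(\vec{s})$ has a free variable as its head and the anchors as its children. A
\emph{rigid} node is a function symbol, a bound variable, or an application
$e_1\,(\vec{y}.e_2)$ with $e_1$ rigid, whose children are $e_1$ and $e_2$. The
\emph{value} of a node $e$ under $\theta$ is the spine $e\theta$.

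Instantiating a tame term is simple. If $\theta(F) = \vec{z}.b$, then
\begin{equation}
\label{eq:plug}
F(\vec{s})\theta = b\plug{\vec{s}\theta}
\end{equation}
where the right-hand side is obtained from $b$ by writing the spine $s_i\theta$
in place of each head $z_i$. No further $\beta$-reduction takes place.

\begin{definition}
A flexible node is \emph{deterministic} if its anchors contain no free variable
of the term, each of them contains a variable bound above the node, and none is
a subspine of another. A tame term is \emph{balanced} if, for every free
variable that occurs more than once, all its nodes are deterministic and, for
each $i$, their $i$-th anchors have the same size.
\end{definition}

In these words, a DHP is a tame term whose flexible nodes are all deterministic.
An HRS is tame, flat or balanced if its left-hand sides are. We apply the same
notions to an equation $\vec{v}.e \approx \vec{v}.e'$ by treating its two sides
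as parts of one term.

\subsection{Examples}

Left-linear DPRSs are balanced. So are all left-linear second-order HRSs, such
as~\eqref{eq:new}, because their anchors are basic. PRSs are balanced because
all their anchors have size~1. The rule
\[
\m{case}(Z,x.H(\m{inl}(x)),y.H(\m{inr}(y))) \to H(Z)
\]
for disjoint unions~\cite{N91,NM26} belongs to none of these three classes, but
it is balanced too. On the other hand, $\m{c}(x.F(x),x.F(\m{t}(x)))$ is a DHP
that is not balanced, and $\m{c}(y,x.F(z.y(y(z)),x))$ is a linear term that is
not tame. Both will lead to undecidability.

\section{Critical Pairs}
\label{sec:cps}

\subsection{The Need for Lifting}

We recall how~\cite{NM26} overlaps a left-hand side $\ell_1$ with a subterm
$\vec{x}.Y(\vec{s})$ of another one. The variable $Y$ is replaced by
$\vec{z}.K(\vec{w}.Y'(\vec{z},\vec{w}),\vec{z})$, and $Y'(\vec{s},\vec{w})$ is
unified with the lifted $\ell_1$. Unifiers in which the body of $Y'$ is a
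parameter or an instance of $\ell_1$ are discarded. The remaining members of a
minimal complete set give local peaks, whose endpoints are the \emph{lifted
critical pairs}. The \emph{critical pairs} are those with $\vec{w}$ empty,
together with the usual ones at function symbols. A lemma
in~\cite[Section 5.1]{NM26} asserts that joinability of the critical pairs
implies joinability of the lifted ones. This is the step that fails.

The following device adds rules to a system while keeping their overlaps
harmless. A \emph{delayed rule} $\ell \Rightarrow r$ abbreviates the three rules
\[
\ell \to \m{k}(\vec{X}) \qquad
\m{k}(\vec{X}) \to \ell \qquad
\m{k}(\vec{X}) \to r
\]
where $\vec{X}$ lists the free variables of $\ell$ and $\m{k}$ is a fresh
auxiliary symbol. We call the first two rules \emph{reversible} and all other
rules of the system \emph{proper}. The system $\xR^\flat$ is obtained from $\xR$
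by reading $\Rightarrow$ as $\to$.

\begin{lemma}
\label{lem:delay}
Every local peak that uses a reversible rule is joinable. Two terms without
auxiliary symbols are joinable in $\xR$ if and only if they are joinable in
$\xR^\flat$.
\end{lemma}

\begin{proof}
A reversible step can be undone, which gives the first claim. Clearly $\xR$
simulates $\xR^\flat$. Conversely, regard each $\m{k}$ as a variable and
substitute $\vec{X}.\ell$ for it. Reversible steps become equalities. Proper
steps become $\xR^\flat$-sequences by Theorem~\ref{thm:subst}; for
$\m{k}(\vec{X}) \to r$, first unfold the contracted occurrence of $\m{k}$.
\end{proof}

\begin{theorem}
\label{thm:counter}
There is a finite left-linear second-order DPRS that is not locally confluent,
although all its critical pairs in the sense of~\cite{NM26} are joinable.
\end{theorem}

\begin{proof}
We use one sort and the following rules, where $n \in \{0,1\}$. The left-hand
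sides in the first line come from an example in~\cite[Section 4.2]{NM26}.
\begin{align*}
\m{c}(y.Z(\m{g}(y))) &\to Z(\m{p}(v.Z(\m{q}(v)))) &
\m{j}_0(\m{g}(V),X) &\to \m{j}_1(\m{g}(V),X) \\
\m{j}_n(\m{p}(v.H(v)),X) &\Rightarrow H(X) &
\m{j}_0(\m{q}(V),X) &\Rightarrow V \\
\m{p}(v.H(v)) &\Rightarrow \m{d} &
\m{j}_1(\m{q}(V),X) &\Rightarrow X \\
\m{q}(V) &\Rightarrow \m{d}
\end{align*}
By Lemma~\ref{lem:delay} we only need to check critical pairs between proper
rules. These rules have no overlaps at function symbols. In a variable overlap,
the body of $Y'$ is an instance of $\ell_1$, with one exception: the $\m{g}$ of
the second rule may be the $\m{g}$ of the anchor in the first. The corresponding
unifier maps $Y'$ to $z.\m{j}_0(z,H(z))$. It gives the critical pair
\[
\m{c}(y.K(\m{j}_1(\m{g}(y),H(\m{g}(y))),\m{g}(y))) \approx N_0
\]
where $N_n$ is the right-hand side of the first rule with
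$z.K(\m{j}_n(z,H(z)),z)$ substituted for $Z$. The left term rewrites to $N_1$.
In $N_n$, rewrite to $\m{d}$ all subterms headed by $\m{p}$ or $\m{q}$ that are
not first arguments of $\m{j}_n$. For both values of $n$ we obtain
\begin{align*}
N_n &\to^*
K(\m{j}_n(\m{p}(v.K(\m{j}_n(\m{q}(v),H(\m{d})),\m{d})),H(\m{d})),\m{d}) \\
&\to^* K(K(\m{j}_n(\m{q}(H(\m{d})),H(\m{d})),\m{d}),\m{d})
\;\to^*\; K(K(H(\m{d}),\m{d}),\m{d})
\end{align*}
Hence all critical pairs are joinable.

Now let $\m{i}$ be a further function symbol and put
$M_n = \m{i}(w.\m{j}_n(\m{p}(v.\m{i}(w'.\m{j}_n(\m{q}(v),w'))),w))$. There is a
local peak
\[
\m{c}(y.\m{i}(w.\m{j}_1(\m{g}(y),w))) \from
\m{c}(y.\m{i}(w.\m{j}_0(\m{g}(y),w))) \to M_0
\]
In $\xR^\flat$, the only one-step reduct of the left term is $M_1$. Every
$\xR^\flat$-step from $M_n$ or one of its reducts removes a $\m{p}$ or a
$\m{q}$. The normal forms of $M_n$ are $\m{i}(w.\m{j}_n(\m{d},w))$,
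$\m{i}(w.\m{i}(w'.\m{j}_n(\m{d},w')))$, and
\[
\m{i}(w.\m{i}(w'.w)) \quad\text{if $n = 0$,} \qquad\qquad
\m{i}(w.\m{i}(w'.w')) \quad\text{if $n = 1$.}
\]
So $M_0$ and $M_1$ have no common reduct in $\xR^\flat$. By
Lemma~\ref{lem:delay}, the peak is not joinable.
\end{proof}

Rewriting has nested two copies of the context $K$, and the unlifted pair cannot
distinguish the variables that these copies bind.

\subsection{Definition}

A position $p$ of a left-hand side $\ell$ is \emph{wild} if it is an outermost
position headed by a free variable and $\ell|_p$ is not tame. Positions that are
not at or below a wild position are \emph{tame}. Fix a sequence of types
$\vec{\tau}$. A \emph{block} is a sequence of fresh variables of types
$\vec{\tau}$. In the next two definitions, $\ell_1 \to r_1$ and $\ell_2 \to r_2$
are rules of $\xR$, possibly the same.

\begin{definition}
\label{def:overlap}
Let $p$ be a tame position of $\ell_2$ headed by a function symbol or a free
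variable. Define $\gamma$ on the free variables along the path to $p$ by
\begin{align*}
\gamma(F) &= \vec{z}.K_F(\vec{w}_F.z_i,\vec{z})
&&\text{if the path enters the $i$-th argument of $F$,} \\
\gamma(Y) &= \vec{z}.K_Y(\vec{w}_Y.Y'(\vec{z},\vec{w}_Y),\vec{z})
&&\text{if $Y$ is the head at $p$.}
\end{align*}
Here $K_F$, $K_Y$ and $Y'$ are fresh, and $\vec{w}_F$ and $\vec{w}_Y$ are
blocks. Let $q$ be the position of $\ell_2\gamma$ reached by following the path
to $p$, but entering the first argument of each $K_F$ and of $K_Y$. Let
$\ell_2\gamma|_q = \vec{v}.e$ and let $\delta$ be a $\vec{v}$-lifter of
$\ell_1$. The \emph{$\vec{\tau}$-overlap} at $p$ consists of
\[
\text{the \emph{equation} } \vec{v}.e \approx \vec{v}.\ell_1\delta
\qquad\text{and the \emph{schema} }
\ell_2\gamma[r_1\delta]_q \approx r_2\gamma
\]
A unifier $\sigma$ of the equation is \emph{trivial} if the head at $p$ is a
free variable and there is a $\sigma'$, equal to $\sigma$ except at $Y'$, with
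$\sigma(Y') \to \sigma'(Y')$ and
$(\vec{v}.e)\sigma' = (\vec{v}.r_1\delta)\sigma$. Fix a complete set of
unifiers. The instances of the schema under its non-trivial members are
\emph{critical pairs}.
\end{definition}

By tameness, the free variables on the path are distinct and do not occur below
$p$. So $\gamma$ is well defined, and $K_F$ and $K_Y$ do not occur in the
equation. The variables $K_F$ single out one copy of each anchor on the path.

\begin{definition}
\label{def:wild}
Let $p$ be a wild position with $\ell_2|_p = \vec{x}.e$. Let $\vec{w}$ be a
block, $\delta$ an $\vec{x},\vec{w}$-lifter of $\ell_1$, and $K$ fresh. Fix a
complete set of unifiers of
\[
\vec{x}.e \approx \vec{x}.K(\vec{x},\vec{w}.\ell_1\delta)
\]
Let $\sigma$ be a member with $\sigma(K) = \vec{x},k.m$, and let $m'$ result
from $m$ by renaming one outermost occurrence of $k$ to $k'$. Then
\[
\ell_2\sigma[m'\{k \mapsto \vec{w}.\ell_1\delta\sigma,\;
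k' \mapsto \vec{w}.r_1\delta\sigma\}]_p \approx r_2\sigma
\]
is a \emph{critical pair}.
\end{definition}

We write $\CP_{\vec{\tau}}(\xR)$ for the set of all these pairs and $\CP(\xR)$
for the union over all $\vec{\tau}$. Every critical pair consists of the
endpoints of a local peak, with source $\ell_2\gamma\sigma$ or $\ell_2\sigma$.
The results below hold for every choice of the complete sets.

\begin{remark}
\label{rem:pattern}
Suppose that the anchors of $Y$ are distinct bound variables and that $\ell_1$
is flat. Then every unifier $\sigma$ is trivial. Indeed, the body of
$\sigma(Y')$ is a renaming of the redex $\ell_1\delta\sigma$, and contracting it
introduces no new free variable. For a PRS we therefore recover Nipkow's
critical pairs, up to pairs with equal sides.
\end{remark}

\section{Confluence}
\label{sec:conf}

\subsection{Local Confluence}

The following critical pair lemma is proved in Appendix~\ref{app:cp}. In
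contrast to the one in~\cite{NM26}, it needs no rewrite steps before the
critical pair applies.

\begin{lemma}
\label{lem:cp}
Let $\xR$ be an HRS. If $t \from s \to u$, then $t \downarrow u$, or $t$ and $u$
are obtained by placing the two sides of an instance of a critical pair in a
common context.
\end{lemma}

\begin{theorem}
\label{thm:lc}
An HRS $\xR$ is locally confluent if and only if all pairs in $\CP(\xR)$ are
joinable.
\end{theorem}

\begin{proof}
Critical pairs come from local peaks, so the condition is necessary. It is
sufficient by Lemma~\ref{lem:cp} and Theorem~\ref{thm:subst}.
\end{proof}

\subsection{One Lifting Variable Suffices}

By Theorem~\ref{thm:counter}, blocks cannot be omitted. For tame systems,
however, one inert variable can stand for every block. We add a type $\omega$
that may be the type of a variable or of an argument, but never a result type.
Variables of type $\omega$ are called \emph{names}; there are no other terms of
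this type. Terms over the extended types are \emph{named terms}. They are
rewritten with the same rules, which do not mention $\omega$. Taking each block
in Definition~\ref{def:overlap} to be a single name gives the
\emph{$\omega$-overlaps} and the set $\CP_\omega(\xR)$. Unless stated otherwise,
termination and (local) confluence still refer to ordinary terms.

The translation $\Phi_{\vec{\tau}}$ from named to ordinary terms replaces every
name, in binders and in argument lists, by its own block. Every other variable
whose type mentions $\omega$ is replaced by its own fresh variable of the
translated type. This translation commutes with substitution and fixes the
rules, so it maps steps to steps and trivial unifiers to trivial unifiers. It
maps an $\omega$-overlap to the corresponding $\vec{\tau}$-overlap. The next two
lemmas are proved in Appendix~\ref{app:names}.

\begin{lemma}
\label{lem:names}
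Every unifier $\theta$ of the equation of a $\vec{\tau}$-overlap is an instance
of $\Phi_{\vec{\tau}}(\theta^\omega)$ for a unifier $\theta^\omega$ of the
equation of the corresponding $\omega$-overlap.
\end{lemma}

\begin{lemma}
\label{lem:reflect}
Let $\xR$ be tame and locally confluent. If $\xR$ is flat, then it is locally
confluent on named terms. If $\xR$ is terminating, then it is terminating and
confluent on named terms.
\end{lemma}

\begin{theorem}
\label{thm:names}
A tame HRS $\xR$ is locally confluent if all pairs in $\CP_\omega(\xR)$ are
joinable. The converse holds if $\xR$ is flat or terminating. In particular, it
holds for every DPRS.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:names}, $\Phi_{\vec{\tau}}$ maps complete sets of unifiers to
complete sets. With this choice of complete sets, every pair in
$\CP_{\vec{\tau}}(\xR)$ is the translation of a pair in $\CP_\omega(\xR)$, and
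Theorem~\ref{thm:lc} applies. The converse follows from
Lemma~\ref{lem:reflect}.
\end{proof}

\subsection{Decidability}

Once free variables are nested, we cannot expect finite complete sets of
unifiers (see Theorem~\ref{thm:nofinite}). The difficulty is that each
occurrence of the value of an anchor may be attributed either to the anchor or
to the surrounding body. We first consider substitutions that leave no such
choice.

\begin{definition}
Let $F(\vec{s})$ be a node of a tame term and $\theta(F) = \vec{z}.b$. For a set
$J$ of indices, a \emph{$J$-spine} is a spine that contains no variable bound
above the node and no parameter $z_j$ with $j \notin J$. The anchor $s_i$ is
\emph{constructible from} $J$ if $s_i\theta = c\plug{\vec{s}\theta}$ for some
$J$-spine $c$. The set $J$ is \emph{independent} if no $s_j$ with $j \in J$ is
constructible from $J \setminus \{j\}$. An index $i$, and its anchor, is
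\emph{used} if $z_i$ occurs in $b$. We call $\theta$ \emph{reduced} if at every
flexible node the set of used indices is independent.
\end{definition}

At a deterministic node every set is independent. Indeed, $s_i$ contains a
variable bound above the node, so a construction of $s_i$ has to contain a
parameter, and then another anchor would be a subspine of $s_i$.

The next lemma is the core of the decision procedure. It is proved in
Appendix~\ref{app:basis}.

\begin{lemma}
\label{lem:basis}
Let $E$ be a balanced equation, in which bound names may occur as anchors. One
can compute a finite set $U(E)$ of unifiers of $E$ such that every reduced
unifier of $E$ is an instance of a member of $U(E)$.
\end{lemma}

The same lemma lets us pass from arbitrary substitutions to reduced ones, one
anchor at a time.

\begin{lemma}
\label{lem:reduce}
For a balanced rule $\ell \to r$ one can compute a finite set $P(\ell \to r)$ of
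pairs of endpoints of local peaks with the following property. For every
$\theta$ there are substitutions $\theta = \theta^0,\dots,\theta^n$ such that
$\theta^n$ is reduced for $\ell$, all $\ell\theta^j$ are equal, and each pair
$r\theta^j \approx r\theta^{j+1}$ is an instance of a pair in $P(\ell \to r)$.
\end{lemma}

\begin{proof}
Consider each subterm $\vec{x}.F(s_1,\dots,s_m)$ of $\ell$ in which $F$ is not
repeated in $\ell$, each index $i$, and each set of indices $J$ with
$i \notin J$. Let $G$ be fresh, let $\vec{y}$ be fresh variables that make
$s_i\,\vec{y}$ basic, and put
\begin{align*}
E &\colon\quad \vec{x},\vec{y}.\,s_i\,\vec{y} \;\approx\;
\vec{x},\vec{y}.\,G(\vec{s}_J,\vec{y}) \\
\rho &= \{F \mapsto \vec{z}.F(z_1,\dots,z_{i-1},\;
\vec{y}.G(\vec{z}_J,\vec{y}),\;z_{i+1},\dots,z_m)\}
\end{align*}
where the subscript $J$ selects a subsequence. The equation $E$ is balanced.
For $\sigma \in U(E)$ we have $\ell\sigma = \ell\rho\sigma$, so
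$r\sigma \approx r\rho\sigma$ comes from a local peak. These pairs form
$P(\ell \to r)$.

Suppose that $\theta$ is not reduced. Choose an innermost node $F(\vec{s})$
whose set $I$ of used indices is not independent. This node is not
deterministic, so $F$ is not repeated. Let $J \subseteq I$ be minimal such that
all used anchors are constructible from $J$. Since constructions compose, $J$ is
independent. Hence there is an $i \in I \setminus J$, say with
$s_i\theta = c\plug{\vec{s}\theta}$ for a $J$-spine $c$. Extend $\theta$ by
$G \mapsto \vec{z}_J,\vec{y}.\,c\,\vec{y}$. This is a unifier of $E$. It is
reduced, because the node was innermost, $J$ is independent, and $\vec{y}$ does
not occur in $\vec{s}\theta$. So $r\theta \approx r\rho\theta$ is an instance of
a pair in $P(\ell \to r)$, and $\ell\rho\theta = \ell\theta$. The substitution
$\rho\theta$ differs from $\theta$ only at $F$, where it uses fewer indices. We
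conclude by induction on the total number of used indices.
\end{proof}

For a finite balanced HRS $\xR$, let $\FCP(\xR)$ consist of
\begin{itemize}
\item
the pairs in $P(\ell \to r)$ for every rule, and
\item
for every $\omega$-overlap with equation $E$, the instances of its schema under
$U(E)$.
\end{itemize}
The equation of an $\omega$-overlap is balanced: its two sides share no free
variables, $Y'$ occurs at most once, and lifting adds the same new bound
variables to all nodes of a variable. Thus $\FCP(\xR)$ is a computable finite
set of pairs of endpoints of local peaks on named terms.

\begin{theorem}
\label{thm:main}
Let $\xR$ be a finite balanced HRS.
\begin{enumerate}[(i)]
\item
If $\xR$ is a DPRS, it is locally confluent if and only if all pairs in
$\FCP(\xR)$ are joinable.
\item
If $\xR$ is terminating, it is confluent if and only if all pairs in $\FCP(\xR)$
are joinable.
\end{enumerate}
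Confluence of finite terminating balanced HRSs is decidable.
\end{theorem}

\begin{proof}
In both cases the condition is necessary by Lemma~\ref{lem:reflect}. In case
(i), all flexible nodes of the overlap equations are deterministic. So every
unifier is reduced, the sets $U(E)$ are complete, and Theorem~\ref{thm:names}
gives sufficiency.

For sufficiency in case (ii), we show by well-founded induction that every term
$s$ has a unique normal form. By the induction hypothesis this holds for the
one-step reducts of $s$, so joinable one-step reducts have the same normal form.
Consider $t \from s \to u$. By Lemma~\ref{lem:reduce}, $t$ is connected by a
chain of one-step reducts of $s$, in which neighbors are joinable, to a reduct
obtained with a reduced substitution. The same holds for $u$. We may therefore
assume that both steps use reduced substitutions.

Steps at parallel positions commute. Otherwise, after removing the common
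context, one step contracts $\ell_2\theta_2$ at the root and the other contracts
$\ell_1\theta_1$. Lemma~\ref{lem:cover} in Appendix~\ref{app:cp} presents the
two reducts as the instance of the schema of a $\vec{\tau}$-overlap under a
unifier $\theta$. Since $\theta_1$ and $\theta_2$ are reduced, so is
$\theta^\omega$ (Lemma~\ref{lem:liftreduced} in Appendix~\ref{app:names}). By
Lemmas~\ref{lem:names} and~\ref{lem:basis}, the two reducts form an instance of
the $\Phi_{\vec{\tau}}$-translation of a pair in $\FCP(\xR)$. Hence
$t \downarrow u$, and $t$ and $u$ have the same normal form.

For decidability, note that we can test whether a tame $\ell$ matches a term $u$
and find a matching substitution. By~\eqref{eq:plug}, each body that contributes
to $\ell\theta = u$ is no larger than $u$, and its free heads are parameters or
occur in $u$. The other bodies can be chosen arbitrarily. So we can compute some
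normal form of each side of each pair in $\FCP(\xR)$. If the two normal forms
agree for every pair, $\xR$ is confluent by (ii). Otherwise it is not confluent,
by Lemma~\ref{lem:reflect}.
\end{proof}

\begin{corollary}
\label{cor:second}
Confluence of finite terminating left-linear second-order HRSs is decidable.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main}(i) does not make local confluence decidable, and the
corollary in~\cite[Section 5.1]{NM26} that asserts this for finite left-linear
DPRSs needs a termination hypothesis. Encode a deterministic counter machine by
non-overlapping left-linear first-order rules, let halting configurations
rewrite to $\m{ok}$, and let a new constant rewrite both to $\m{ok}$ and to the
initial configuration. This system is locally confluent exactly if the machine
halts.
\end{remark}

\section{Undecidability}
\label{sec:undec}

Neither left-linearity nor the bound on the order can be dropped from
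Corollary~\ref{cor:second}. We use the fact that it is undecidable whether a
deterministic two-counter machine $M$ halts when started with empty
counters~\cite{M67}.

The first-order system $\mathcal{C}_M$ runs $M$ for a given number of steps. It
contains the rules
\[
\m{t}(\m{b}(X)) \to \m{b}(\m{u}(X)) \qquad
\m{run}(\m{b}(X)) \to \m{q}_0(X,\m{0},\m{0}) \qquad
\m{q}_i(\m{0},Y,Z) \to \m{ok}
\]
for all non-halting states $i$. An increment of the first counter contributes
the rule $\m{q}_i(\m{u}(X),Y,Z) \to \m{q}_j(X,\m{s}(Y),Z)$. A test with
decrement contributes
\[
\m{q}_i(\m{u}(X),\m{0},Z) \to \m{q}_j(X,\m{0},Z) \qquad
\m{q}_i(\m{u}(X),\m{s}(Y),Z) \to \m{q}_k(X,Y,Z)
\]
The second counter is treated in the same way, and the halting state has no
rule. The system is left-linear and non-overlapping. The term
$R_n = \m{run}(\m{t}^n(\m{b}(\m{0})))$ rewrites to $\m{ok}$ if and only if $M$
does not halt within $n$ steps.

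\begin{theorem}
\label{thm:undec}
Confluence is undecidable for
\begin{enumerate}[(i)]
\item
finite terminating second-order DPRSs, even if all left-hand sides but one are
patterns,
\item
finite terminating left-linear third-order HRSs.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) we use the equation $x.F(\m{t}(x)) \approx x.\m{t}(F(x))$, whose
infinite family of unifiers was observed in~\cite{NM26a}. Add to
$\mathcal{C}_M$ the rules
\begin{align*}
\m{c}(x.F(x),x.F(\m{t}(x))) &\to \m{run}(F(\m{b}(\m{0}))) \tag{A1} \\
\m{c}(x.G(x),x.\m{t}(G(x))) &\to \m{ok} \tag{A2} \\
\m{c}(x.\m{b}(G(x)),x.\m{b}(\m{u}(G(x)))) &\to \m{ok} \tag{A3}
\end{align*}
For (ii), add instead
\begin{align*}
\m{c}(y,x.F(z.y(y(z)),x)) &\to \m{ok} \tag{B1} \\
\m{c}(y,x.y(G(z.y(y(z)),y(x)))) &\to
\m{run}(G(z.\m{t}(z),\m{b}(\m{0}))) \tag{B2}
\end{align*}
Give weight 4 to $\m{c}$, weight 3 to $\m{t}$ and $\m{run}$, weight 2 to $\m{u}$
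and to all variables, and weight 1 to all other symbols. In both systems every
step decreases the total weight of the occurrences of heads, so both terminate.
We show that the pairs $R_n \approx \m{ok}$ arise from local peaks for all
$n \geq 0$, and that all other critical pairs are joinable. By
Theorem~\ref{thm:lc} and Newman's Lemma, each system is then confluent if and
only if $M$ does not halt.

\medskip\noindent(i)\enspace
Matching is unique, so root overlaps of a rule with itself give equal terms. A
common instance of (A1) and (A2) requires $F(\m{t}(x)) = \m{t}(F(x))$. The body
of a solution is either its parameter or $\m{t}$ applied to the body of another
solution. Hence the solutions are the terms $x.\m{t}^n(x)$, and they give the
pairs $R_n \approx \m{ok}$. A common instance of (A1) and (A3) requires
$G(\m{t}(x)) = \m{u}(G(x))$, which is impossible by counting occurrences of
$\m{u}$. The only other overlap at a function symbol is that of
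$\m{t}(\m{b}(X))$ with $\m{t}(G(x))$ in (A2). Its critical pair is joined by
(A3).

By Remark~\ref{rem:pattern}, it remains to consider the node $F(\m{t}(x))$. Let
a unifier map $Y'$ to $z,\vec{w}.b$, so that $b\plug{\m{t}(x)} = \ell_1\theta_1$
with $\theta_1 = \delta\sigma$. Every $x$ in this term is directly below a
$\m{t}$. Every free variable of $\ell_1$ has an occurrence that is not directly
below a $\m{t}$. Hence every $x$ in a body of $\theta_1$ is directly below a
$\m{t}$ of that body. So $\theta_1 = \nu\{z \mapsto \m{t}(x)\}$ for some $\nu$
without $x$, and $b = \ell_1\nu$. The step $b \to r_1\nu$ shows that the unifier
is trivial.

\medskip\noindent(ii)\enspace
Peaks whose outer rule belongs to $\mathcal{C}_M$ are joinable, because the
inner step is the same step or takes place in the substitution. Matching with
(B1) or (B2) is unique: reading a chain of $y$'s from the top, the next two
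heads determine which parameter has to be used. Write a common instance of (B1)
and (B2) as $\m{c}(y,x.y^m(e))$, where the head of $e$ is not $y$. By (B1), $m$
is even. By (B2), $m$ is odd unless $G$ is instantiated by
$z_1,z_2.z_1^n(z_2)$ for some $n$. These instantiations do give common
instances, with the pairs $R_n \approx \m{ok}$.

Now let a redex $\ell_1\theta_1$ lie below the root of an instance
$\ell_2\theta_2$ of (B1) or (B2). It is the instance of a subterm $b$ of the
body of $\theta_2$, in which each occurrence of a parameter has become a chain
of one or two heads from $\{x,y\}$. These heads are free in the redex, so they
come from bodies of $\theta_1$. The term $\ell_1$ is linear, and the arguments
of its free variables are non-empty chains of its own bound variables. Hence
each head of a body of $\theta_1$, other than a parameter, appears exactly once
in the redex, and two such heads that are adjacent in the redex are adjacent in
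one body. We can therefore fold the chains back into parameters inside
$\theta_1$, which gives a $\nu$ with $b = \ell_1\nu$. So the inner step leads to
$\ell_2\theta_2'$ with $\theta_2 \to \theta_2'$, and the peak is joinable by
Theorem~\ref{thm:subst}.
\end{proof}

Finally, Theorem~\ref{thm:main}(i) does not extend to nested variables, so the
use of termination in Theorem~\ref{thm:main}(ii) is essential. The proof is in
Appendix~\ref{app:nofinite}.

\begin{theorem}
\label{thm:nofinite}
Local confluence of finite left-linear second-order HRSs is not semi-decidable.
Hence no algorithm assigns to each such system a finite set of pairs whose
joinability is equivalent to local confluence.
\end{theorem}

\section{Conclusion}

Critical pairs characterize local confluence of arbitrary HRSs once they account
for the binders hidden in the instance of a variable. For tame systems a single
name per variable represents all these binders. For terminating balanced systems
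finitely many pairs suffice, and the undecidability results show that neither
tameness nor the condition on repeated variables can simply be omitted.

Two questions remain. The sets $U(E)$ are obtained by enumeration up to a very
large bound, and an implementation would need a goal-directed procedure.
Moreover, the system in Theorem~\ref{thm:counter} does not terminate. We do not
know whether the unlifted critical pairs of~\cite{NM26} suffice for terminating
DPRSs. The decidability of confluence claimed there for terminating left-linear
DPRSs holds in either case, by Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemma~\ref{lem:cp}}
\label{app:cp}

\begin{lemma}
\label{lem:cover}
Let $t \from \ell_2\theta_2 \to r_2\theta_2$, where the left step replaces
$\ell_1\theta_1$ by $r_1\theta_1$ at a position that is not at or below a wild
position of $\ell_2$. Then, for some $\vec{\tau}$, the pair
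$t \approx r_2\theta_2$ is the instance of the schema of a $\vec{\tau}$-overlap
under a unifier $\theta$ of its equation.
\end{lemma}

\begin{proof}
Let $\vec{u}$ list the variables bound above the inner redex in
$\ell_2\theta_2$, and let $\vec{\tau}$ be their types. We walk down $\ell_2$
towards the redex. At a rigid node we stop if its value is the redex, and
otherwise enter the child whose value contains it. At a flexible node
$F(\vec{s})$ with $\theta_2(F) = \vec{z}.b$, equation~\eqref{eq:plug} leaves two
cases.
\begin{itemize}
\item
The redex lies within the copy of $s_i\theta_2$ that replaces one occurrence of
$z_i$. We \emph{select} this occurrence and continue in $s_i$.
\item
The redex is $c\plug{\vec{s}\theta_2}$ for an occurrence of a basic subspine $c$
of $b$ that is not a parameter. We select this occurrence and stop, with
$Y = F$.
\end{itemize}
The walk ends at a tame position $p$. Take the $\vec{\tau}$-overlap at $p$.

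Each $u_j$ is bound either in $\ell_2$, above $p$, or in the body of a variable
$F$ on the path, above the selected occurrence. In the second case we rename
$u_j$ to the $j$-th variable of $\vec{w}_F$. Now all of $\vec{u}$ occur in
$\vec{v}$.

For each variable $F$ on the path, including $Y$, let $b^*$ be its body with the
selected occurrence replaced by the spine $k\,\vec{a}$. Here $a_j = u_j$ if
$u_j$ is bound in this body, and $a_j$ is a fresh free variable otherwise.
Extend $\theta_2$ to $\theta$ by
\[
\theta(K_F) = k,\vec{z}.b^* \qquad
\theta(Y') = \vec{z},\vec{w}_Y.c \qquad
\theta(X') = \vec{v}.\theta_1(X)
\]
where $X'$ is the lifted version of a variable $X$ of $\ell_1$. Then
$\gamma\theta$ agrees with $\theta_2$ on $\ell_2$, and $\delta\theta$ agrees
with $\theta_1$ on $\ell_1$. Both $e\theta$ and $\ell_1\delta\theta$ are the
redex, so $\theta$ is a unifier. Since $k$ occurs exactly once in each $b^*$,
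the subterm at $q$ has exactly one copy in $\ell_2\gamma\theta$, namely the
contracted one. Hence $(\ell_2\gamma[r_1\delta]_q)\theta = t$ and
$r_2\gamma\theta = r_2\theta_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cp}]
Steps at parallel positions commute. Otherwise we remove the common context,
treating its bound variables as free, and use symmetry. This leaves a peak
$t \from \ell_2\theta_2 \to r_2\theta_2 = u$ whose left step contracts
$\ell_1\theta_1$.

Suppose first that Lemma~\ref{lem:cover} applies. Write $\theta = \sigma\mu$
with $\sigma$ in the chosen complete set. If $\sigma$ is not trivial,
$t \approx u$ is an instance of a critical pair. Suppose that $\sigma$ is
trivial, as witnessed by $\sigma'$. Let $m$ be $\ell_2\gamma$ with the head $Y'$
at position $q$ renamed to a fresh $Y^*$, and extend both $\sigma$ and $\sigma'$
by $Y^* \mapsto \sigma'(Y')$. Since $Y'$ does not occur below $q$,
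Theorem~\ref{thm:subst} gives
\[
(\ell_2\gamma[r_1\delta]_q)\sigma = m\sigma \to^* m\sigma' =
\ell_2\gamma\sigma' \to r_2\gamma\sigma' \;{}^*\!\!\from r_2\gamma\sigma
\]
Applying $\mu$ yields $t \downarrow u$.

Now suppose that the inner redex is at position $pp'$, where $p$ is wild and
$\ell_2|_p = \vec{x}.e$. Let $\vec{w}$ be the variables bound in $e\theta_2$
above $p'$. Extend $\theta_2$ by
$K \mapsto \vec{x},k.(e\theta_2)[k(\vec{w})]_{p'}$ and
$X' \mapsto \vec{x},\vec{w}.\theta_1(X)$. The result unifies the equation of
Definition~\ref{def:wild}, so it has the form $\sigma\mu$ with $\sigma$ in the
chosen complete set. Let $\sigma(K) = \vec{x},k.m$. Then $k$ occurs exactly once
in $m\mu$.

Rename the outermost occurrences of $k$ in $m$ to distinct variables
$k_1,\dots,k_n$, obtaining $m^*$. Then $m^*\mu$ is $m\mu$, except that the
occurrence of $k$ may have become some $k_j$. In fact it must have. Otherwise,
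substituting constant functions for $k_1,\dots,k_n$ would leave $m^*\mu$
unchanged, although this substitution commutes with $\mu$ and erases every $k$
from $m^*$. Choose $m'$ by renaming the $j$-th outermost occurrence. Then
$m'\mu = (e\theta_2)[k'(\vec{w})]_{p'}$, and the instance of the corresponding
critical pair under $\mu$ is $t \approx u$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:names} and~\ref{lem:reflect}}
\label{app:names}

\begin{proof}[Proof of Lemma~\ref{lem:names}]
Let $n_F$ be the name that takes the place of the block $\vec{w}_F$. For each
$\tau_i$ choose a fresh variable $P_i$ such that $P_i\,n_F$ is a spine of type
$\tau_i$. Let $\pi$ replace the $i$-th variable of each block $\vec{w}_F$ by
$P_i\,n_F$.

In $\theta(Y')$ and in the terms $\theta(X')$, name the parameters that receive
a block after that block. Obtain $\theta^\omega$ by replacing these parameters
$\vec{w}_F$ by $n_F$ and applying $\pi$ to the bodies. On the other variables of
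the equation, $\theta^\omega$ agrees with $\theta$. The value of either side of
the $\omega$-equation under $\theta^\omega$ is obtained by applying $\pi$ to the
value of that side under $\theta$. So $\theta^\omega$ is a unifier. With
$\mu_0 = \{P_i \mapsto \vec{w}.w_i\}_i$, the translation $\Phi_{\vec{\tau}}$
followed by $\mu_0$ undoes $\pi$. Hence
$\theta = \Phi_{\vec{\tau}}(\theta^\omega)\mu_0$ on the variables of the
equation.
\end{proof}

\begin{lemma}
\label{lem:liftreduced}
In Lemma~\ref{lem:cover}, let $\ell_1$ and $\ell_2$ be tame and let $\theta_1$
and $\theta_2$ be reduced. Then $\theta^\omega$ is reduced.
\end{lemma}

\begin{proof}
Each flexible node of the $\omega$-equation stems from a node of $\ell_1$ or
$\ell_2$. Each of its used anchors is either \emph{old}, that is, it stems from
a used anchor of that node, or it is a bound variable added by $\gamma$ or
$\delta$.

Suppose that an old anchor is constructible from the other used anchors. Apply
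$\Phi_{\vec{\tau}}$ and $\mu_0$ to the construction. The added variables are not
bound in the left-hand side in question, so they may occur freely in
constructions at the original node. We obtain a construction there, contrary to
the assumption on $\theta_1$ and $\theta_2$.

An added variable is constructible only if it is the value of another used
anchor. That anchor would be old and constructible from the added variable,
which we have just excluded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reflect}]
Let $\Psi = \Phi_{(a \to a)}$ for some sort $a$. So $\Psi$ turns a name $n$ in
argument position into a term $y.n(y)$. It maps steps to steps, and it is
injective on the named spines of any given type.

Let $\ell$ be tame and $\ell\theta' = \Psi(u)$. Call a node of $\ell$
\emph{live} if all anchors containing it are used. We claim that there is a
$\theta$ with $\ell\theta = u$ and $\Psi(\theta(F)) = \theta'(F)$ for every $F$
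that has a live node. To see this, we show from the root downwards that the
value of each live node is $\Psi(u')$ for a named spine $u'$ of the same type.

This property passes from a rigid node to its children, because the type of its
head does not mention $\omega$. Consider a flexible node $F(\vec{s})$ with body
$b$, so that $b\plug{\vec{s}\theta'} = \Psi(u')$. No copy of an anchor lies
inside the translation $y.n(y)$ of a name. Indeed, $y$ and $n(y)$ contain a
variable bound in $b$, while $n$ is neither basic nor headed by a function
symbol or a variable bound in $\ell$. Moreover, each copy is basic or has a head
whose type is unaffected by $\Psi$. So each copy is the translation of a
subspine of $u'$ of the same type. Replacing these subspines by the parameters
gives a body $b_0$ with $\Psi(b_0) = b$, and we put $\theta(F) = \vec{z}.b_0$.
By injectivity, all copies of an anchor give the same spine, and all live nodes
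of $F$ give the same $b_0$. This proves the claim.

If $\xR$ is flat, all flexible nodes are live. Then every step from $\Psi(u)$ is
the translation of a step from $u$. A common reduct of the translated endpoints
of a named local peak therefore gives, by injectivity, a common reduct of the
endpoints.

If $\xR$ is terminating, then it terminates on named terms because $\Psi$
preserves steps. By the claim, $\Psi$ also preserves normal forms. By Newman's
Lemma, two normal forms of a named term have the same translation, so they are
equal.
\end{proof}

\section{Proof of Lemma~\ref{lem:basis}}
\label{app:basis}

Let $\theta$ be a reduced unifier of $E$. We construct a unifier $\sigma$ that
has $\theta$ as an instance and uses only function symbols of $E$. Its size will
be bounded, and the types of its variables will lie in a finite set, both
computable from $E$ alone. Up to renaming there are finitely many such
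substitutions, and we let $U(E)$ consist of those that unify $E$.

The idea is to retain the values of the nodes of $E$ and to replace everything
between them by fresh variables. Repeated variables force us to treat certain
similar spines in the same way.

\subsection{Injectivity}

Let $F(\vec{s})$ be a node and $I$ an independent set of indices. Write
$\bar{c} = c\plug{\vec{s}\theta}$. Then
\begin{equation}
\label{eq:inj}
\text{the map $c \mapsto \bar{c}$ is injective on $I$-spines.}
\end{equation}
Indeed, let $\bar{c} = \bar{c}'$. If $c = z_i \neq c'$, then $c'$ cannot contain
$z_i$, because $\bar{c}'$ would be larger than $s_i\theta$. So $s_i$ is
constructible from $I \setminus \{i\}$, a contradiction. If neither spine is a
parameter, then they are the same head, or both are applications and induction
applies.

\subsection{Marked Spines}

Let $E$ have $n$ nodes, and let $d \geq 1$ bound the sizes of the anchors of
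repeated variables. Let $\mathcal{T}$ be the finite set obtained from the types
of all heads and bound variables of $E$ by closing under argument types and
partial application. Reserve a set $V$ with infinitely many variables of each
type in $\mathcal{T}$. It contains the bound variables of $E$, which we take to
be distinct along each branch. It contains no parameter and no free variable of
$E$ or $\theta$.

A \emph{part} of a spine $u$ is an occurrence of a subspine that contains no
variable bound above it in $u$. An \emph{atom} is a spine of size at most $d$
whose function symbols occur in $E$ and whose free variables belong to $V$. The
\emph{skeleton} of $u$ is obtained by replacing the maximal parts that are atoms
by holes. Two holes are equal exactly if their atoms are. Holes are numbered in
order of first occurrence and record the type and size of their atom. Spines
with the same skeleton are \emph{similar}; they have the same type and size.

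A spine is \emph{marked} if it is an atom or is similar to the value of a node
of $E$. It is \emph{exposed} if it is not an atom and is similar to the value of
a rigid node. An exposed spine is an application whose components have types in
$\mathcal{T}$. Being an atom, marked or exposed depends only on the skeleton,
and skeletons are invariant under type-preserving permutations of $V$.

\subsection{Abstraction}

We define $\alpha(u)$ by recursion on the size of the spine $u$.
\begin{enumerate}[(a)]
\item
If $u$ is an atom, then $\alpha(u) = u$.
\item
If $u = u_1\,(\vec{y}.u_2)$ is exposed, where $\vec{y}$ is chosen fresh from
$V$, then $\alpha(u) = \alpha(u_1)\,(\vec{y}.\alpha(u_2))$.
\item
Otherwise let $u_1,\dots,u_m$ be the distinct spines that occur as maximal
marked proper parts of $u$, in order of first occurrence. Replacing these parts
by typed holes gives a context $C$ with $u = C[u_1,\dots,u_m]$. Put
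$\alpha(u) = Z_C\,\alpha(u_1) \cdots \alpha(u_m)$, where $Z_C$ is a fresh
variable that depends only on $C$.
\end{enumerate}
Variables in $V$ are atoms, so none of them is free in $C$. Consequently
$\alpha$ commutes with permutations of $V$, and (b) does not depend on the
choice of $\vec{y}$. Let $\mu$ map $Z_C$ to the abstraction of $C$ over its
holes. Starting from the value of a node, the recursion meets names only as
atoms, so no $Z_C$ has result type $\omega$.

\subsection{The Unifier}

Consider a node $F(\vec{s})$ with $\theta(F) = \vec{z}.b$ and set of used
indices $I$. For an $I$-spine $c$ we define $\beta(c)$ by following the
computation of $\alpha(\bar{c})$.
\begin{itemize}
\item
If $c$ is a parameter or $\bar{c}$ is an atom, then $\beta(c) = c$.
\item
Otherwise, if $\bar{c}$ is exposed, then $c = c_1\,(\vec{y}.c_2)$ with $\vec{y}$
fresh from $V$. Put $\beta(c) = \beta(c_1)\,(\vec{y}.\beta(c_2))$.
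\item
Otherwise $\bar{c} = C[u_1,\dots,u_m]$ as in (c). The values of the anchors are
marked, so each copy of an anchor lies within one of the replaced parts. Hence
these parts come from parts of $c$. By~\eqref{eq:inj}, all occurrences of $u_j$
come from the same spine $c_j$. Thus $c = C[c_1,\dots,c_m]$, and we put
$\beta(c) = Z_C\,\beta(c_1) \cdots \beta(c_m)$.
\end{itemize}
Induction on $c$ gives
\begin{equation}
\label{eq:beta}
\beta(c)\mu = c \qquad\text{and}\qquad
\beta(c)\plug{\alpha(\vec{s}\theta)} = \alpha(\bar{c})
\end{equation}
When $\bar{c}$ is an atom, the second identity holds because the values of the
anchors that occur in it are atoms too.

Put $\sigma(F) = \vec{z}.\beta(b)$. We have to check that this does not depend
on the node if $F$ is repeated. Let $F(\vec{s})$ and $F(\vec{s}\,')$ be two of
its nodes. Since $E$ is balanced, their anchors are atoms unaffected by
$\theta$, and $s_i$ and $s_i'$ have the same size. Let $c$ be an $I$-spine
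without bound variables of $E$. Then $c\plug{\vec{s}}$ and $c\plug{\vec{s}\,'}$
have the same size, and one is an atom exactly if the other is. The same holds
for all parts of $c$. So the maximal atoms in the two spines come from the same
parts of $c$, and by~\eqref{eq:inj} the same equalities hold among them. Hence
$c\plug{\vec{s}}$ and $c\plug{\vec{s}\,'}$ are similar. As this applies to every
such $c$, the two computations of $\beta(b)$ make the same case distinctions and
select the same parts. So $\sigma$ is well defined, and $\sigma\mu = \theta$ on
the variables of $E$ by~\eqref{eq:beta}.

Next we show that $e\sigma = \alpha(e\theta)$ for every node $e$, by induction
on $e$. A function symbol or bound variable is an atom. The value of a rigid
application is either exposed, so that (b) applies, or an atom, in which case
the values of its children are atoms. For a flexible node,
\eqref{eq:plug}, the induction hypothesis and~\eqref{eq:beta} give
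\[
F(\vec{s})\sigma = \beta(b)\plug{\vec{s}\sigma} =
\beta(b)\plug{\alpha(\vec{s}\theta)} = \alpha(F(\vec{s})\theta)
\]
The two sides of $E$ have the same value under $\theta$, so $\sigma$ unifies
$E$.

\subsection{The Bound}

The recursion for $\beta(b)$ is an initial portion of the recursion for $\alpha$
on the value of a node. It suffices to bound the latter.

Along any branch, sizes strictly decrease. Marked spines have at most $n + d$
different sizes, and the children of an unmarked spine are marked. So a branch
contains at most $2(n+d)+1$ spines. All of them have types in $\mathcal{T}$.
Only clause (b) opens binders, so the number of variables from $V$ that are free
in any of these spines is at most some $N$ computable from $E$.

Over any $N$ variables of $V$ there are at most $A$ atoms, for a computable
$A \geq 1$. A spine over these variables with a given skeleton is determined by
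at most $A$ distinct atoms. Hence $m \leq A + nA^A$ in clause (c). So the depth
and the branching of the recursion are bounded, atoms have size at most $d$, and
the type of each $Z_C$ is composed of boundedly many types from $\mathcal{T}$.
Function symbols enter $\sigma$ only through atoms. This gives the required
bounds on $\sigma$. \qed

\section{Proof of Theorem~\ref{thm:nofinite}}
\label{app:nofinite}

Let $M$ be a two-counter machine and abbreviate $x,y,y'$ to $\vec{v}$. Take the
rules
\begin{align*}
\m{c}(x,y.F(\m{g}(x,G(y)))) &\to \m{ok} \tag{D1} \\
\m{c}(x,y.H(x,y,y)) &\to \m{e}(\vec{v}.H(\vec{v}),\m{q}_0(\m{0},\m{0}))
\tag{D2} \\
\m{e}(\vec{v}.H(\vec{v},\m{g}(x,G(\vec{v}))),\m{u}(N)) &\Rightarrow
\m{e}(\vec{v}.H(\vec{v},\m{d}),N) \tag{D3} \\
\m{e}(\vec{v}.X,N) &\Rightarrow \m{ok} \tag{D4} \\
\m{e}(\vec{v}.H(\vec{v}),N) &\Rightarrow \m{d} \tag{D5}
\end{align*}
Add delayed rules that run $M$ and emit one $\m{u}$ per step, such as
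$\m{q}_i(Y,Z) \Rightarrow \m{u}(\m{q}_j(\m{s}(Y),Z))$ for an increment. The
resulting system $\xR$ is left-linear and second-order. We show that it is
locally confluent if and only if $M$ does not halt. Both claims of the theorem
follow, because joinability of finitely many pairs is semi-decidable.

Suppose that $M$ halts after $n$ steps. Let $Q$ be a free variable of arity
$n+1$ and put $a = Q(y,\dots,y)$. Let $a_i$ be $a$ with its $i$-th argument
changed to $y'$. The term $\m{c}(x,y.Q(\m{g}(x,a),\dots,\m{g}(x,a)))$ rewrites
in one step to $\m{ok}$ and to
\[
\m{e}(\vec{v}.Q(\m{g}(x,a_1),\dots,\m{g}(x,a_{n+1})),\m{q}_0(\m{0},\m{0}))
\]
To reach $\m{ok}$ from this term in $\xR^\flat$, all $n+1$ distinct subterms
$\m{g}(x,a_i)$ must be removed. Each use of (D3) removes at most one of them and
consumes a $\m{u}$, and only $n$ symbols $\m{u}$ are produced. By
Lemma~\ref{lem:delay}, the peak is not joinable.

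Suppose that $M$ does not halt. It suffices to consider peaks of two proper
steps, one of them at the root. If the root rule has the form
$\m{k}(\vec{X}) \to r$, the other step is the same step or takes place in the
substitution, so the peak is joinable. Otherwise the source is headed by
$\m{c}$. Every term headed by $\m{c}$ is a redex of (D2). Hence, if neither step
applies (D1) at the root, both endpoints rewrite to $\m{d}$.

In the remaining case one endpoint is $\m{ok}$ and the source is an instance
$\m{c}(x,y.m_0)$ of the left-hand side of (D1). Call a basic term
\emph{covered} if every occurrence of $x$, $y$ or $y'$ lies in a part, in the
sense of Appendix~\ref{app:basis}, of the form $\m{g}(x,a)$. The term $m_0$ is
covered, and so is each of its reducts under one proper step:
\begin{itemize}
\item
A proper step inside a copy of the anchor introduces no new free variable.
\item
Outside these copies, (D1) erases a subterm and (D2) leaves the copies
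unchanged.
\item
Outside these copies, a step with $\m{k}(\vec{X}) \to r$ is a step in the body
of $F$.
\end{itemize}
Changing some occurrences of $y$ to $y'$ also keeps $m_0$ covered. So the other
endpoint is $\m{ok}$, or it rewrites in at most one step to
$\m{e}(\vec{v}.m,\m{q}_0(\m{0},\m{0}))$ with $m$ covered. The machine supplies
arbitrarily many symbols $\m{u}$, so (D3) can remove the covering parts one
after another. Then (D4) yields $\m{ok}$. \qed

\end{document}
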